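# Sharp sampling theorems for shift-invariant homogeneous classes of random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva showed that the dissipative part of a shift-invariant homogeneous class of random fields can be read off from its tail field on any full-rank lattice. We determine all sampling sets and measures with this property, on every non-compact second countable locally compact abelian group. We also solve the corresponding problems for representers and for pure dissipativity. The three answers are different. For representers every proper lattice fails, but we construct Delone sets in $\mathbb R^l$ of arbitrarily small density that work for all classes at once.

## 1. Introduction

### 1.1 Setting

Let $G$ be a non-compact second countable locally compact abelian group with Haar measure $\lambda(dt)=dt$. Fix a compatible invariant metric with compact closed balls [St]. Write $|t|$ for the distance to $0$, $B_r=\{|t|<r\}$ and $T_hf=f(\cdot+h)$. On $\mathbb R^l$ and $\mathbb Z^l$ we use the maximum norm. A functional $F$ is *homogeneous* if $F(cf)=cF(f)$ for all $c>0$.

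A **shift-invariant field** is a jointly measurable random field $W:G\times\Omega\to[0,\infty)$ with $\mathbb EW(0)=1$ and
$$\mathbb EF(T_hW)=\mathbb EF(W)\tag{1}$$
for all $h\in G$ and all product-measurable homogeneous $F:[0,\infty)^G\to[0,\infty]$. We call it *regular* if its paths are a.s. continuous and not identically zero, and $\mathbb E\sup_KW<\infty$ for compact $K$.

If $Z$ is any element of a normalised shift-invariant class $\mathcal C_\kappa[Z]$ of [H1], then $W(t)=\kappa(T_tZ)$ is a shift-invariant field. Every regular field on $\mathbb R^l$ or $\mathbb Z^l$ arises in this way, with $Z=W^{1/\alpha}$ and $\kappa(f)=|f(0)|^\alpha$.

The *spectral tail field* is $\Theta=W/W(0)$ under $\widehat{\mathbb P}=W(0)\,\mathbb P$. The *tail field* is $Y=R\Theta$, where $R$ is independent of $\Theta$ and $\widehat{\mathbb P}(R>r)=1/r$ for $r\ge1$. Equalities of events are understood modulo null sets.

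For a $\sigma$-finite Borel measure $\mu$ on $G$ and $\tau\in\mathbb R$ put
$$S_\mu(f)=\int f\,d\mu,\qquad S=S_\lambda,\qquad N_{\mu,\tau}(f)=\int_{\{f>1\}}f^\tau\,d\mu .$$
We say that $f\to0$ *along* $\mu$ if $\mu\{f>a\}<\infty$ for all $a>0$. A countable set $L\subset G$ is identified with its counting measure.

Given a translation-invariant total order $\prec$ on $G$, let $I_{\rm fe}(f)$ be the least $j\in L$ with $f(j)>1$. Let $I_{\max}(f)$ be the least $j\in L$ with $f(j)=\sup_Lf$. Each is $\infty$ if there is no such least element.

### 1.2 Previous results

The event $\{S(W)<\infty\}$ is the dissipative part of the field. It has probability one exactly when the associated max-stable field is a mixed moving maximum; see [DK] and the references there. Roy [R] showed, for stable fields on $\mathbb R^l$, that dissipativity can be checked on a dyadic lattice. Dombry and Kabluchko [DK] proved that $\{S(W)<\infty\}=\{\lim_{|t|\to\infty}W(t)=0\}$ under local boundedness, and that this hypothesis cannot be dropped.

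The main theorem of Hashorva [H1, Theorem 6.3] (see also [H2]) assumes that:

- $G=\mathbb R^l$ or $\mathbb Z^l$, and $L$ is a full-rank lattice;
- $W$ is stochastically continuous and $\mathbb E\sup_KW<\infty$ for compact $K$;
- $\sup_{t\in K}\widehat{\mathbb E}\,\Theta(t)^\tau<\infty$ for compact $K$.

Besides positivity statements and the criteria of [DK], it states that the following events coincide:
$$\begin{gathered}\{S(Y)<\infty\},\quad\{S_L(Y)<\infty\},\quad\{N_{\lambda,\tau}(Y)<\infty\},\quad\{N_{L,\tau}(Y)<\infty\},\\ \{I_{\rm fe}(Y)\in L\},\quad\{I_{\max}(Y)\in L\}.\end{gathered}\tag{2}$$

It also states the representer identity
$$\{S_L(W)<\infty\}=\{S(W)<\infty\}.\tag{3}$$
This needs the proviso $S_L(W)>0$, which [H1] asserts to hold automatically. It does not. Take $G=\mathbb Z$, $L=2\mathbb Z$ and $W=2\cdot1_{U+2\mathbb Z}$ with $U$ uniform on $\{0,1\}$. Then $S_L(W)=0$ and $S(W)=\infty$ with probability $1/2$.

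Later work has widened the framework. Last [La] treats measurable tail fields on locally compact abelian groups and characterises moving shift representations. Hashorva [H3] removes stochastic continuity and local boundedness from the functional identities and positivity statements. Avraham-Re'em and Peterzil [AP] develop the Hopf decomposition for all locally compact second countable groups.

To my knowledge, the dissipativity tests in this literature all use the Haar measure of the group or of a lattice, and the admissible sampling sets have not been characterised.

### 1.3 New results

An **SIP set** (symmetric IP set) is a set of the form
$$\Sigma(g)=\Big\{\sum_{i=1}^n\epsilon_ig_i:\ n\ge1,\ \epsilon_i\in\{-1,0,1\}\Big\},\qquad g_i\in G,\quad |g_i|\to\infty .$$
Consider the following conditions on $\mu$.

- **(TB)** $\sup_u\mu(u+B_1)<\infty$.
- **(R1)** $\inf_u\,[\mu(u+B_\rho)+\mu(-u+B_\rho)]>0$ for some $\rho>0$.
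- **(R2)** $\mu(\Sigma+B_\varepsilon)=\infty$ for all SIP sets $\Sigma$ and all $\varepsilon>0$.
- **(R3)** $\mu(h+\Sigma+B_\varepsilon)=\infty$ for all SIP sets $\Sigma$, all $\varepsilon>0$ and all $h\in G$.

For a set $L$, (R1) says that $L\cup(-L)$ is relatively dense.

**Theorem 1.** Let $\mu$ be a $\sigma$-finite Borel measure on $G$.

1. The following are equivalent.
   - (a) For every shift-invariant field, $S_\mu(W)<\infty$ a.s. if and only if $S(W)<\infty$ a.s.
   - (b) For every shift-invariant field with $W(0)>0$ a.s., $\{S_\mu(W)<\infty\}=\{S(W)<\infty\}$.
   - (c) $\mu$ satisfies (TB) and (R1).
2. $\{S_\mu(Y)<\infty\}=\{S(Y)<\infty\}$ holds for every shift-invariant field if and only if $\mu$ satisfies (TB) and (R2).
3. $\{S_\mu(W)<\infty\}=\{S(W)<\infty\}$ holds for every shift-invariant field if and only if $\mu$ satisfies (TB) and (R3).

Under the respective conditions, the common event in 1(b), 2 and 3 is also the event that the field tends to $0$ along $\mu$. Whenever the conditions fail, there is a regular counterexample.

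The next theorem extends the rest of (2) and removes the moment condition on $\tau$.

**Theorem 2.** Let $W$ be a shift-invariant field.

(a) If $\mu$ satisfies (TB) and (R2), then $\{N_{\mu,\tau}(Y)<\infty\}=\{S(Y)<\infty\}$ for all $\tau\le1$. This holds for all real $\tau$ if $\mu$ is a counting measure or if $\mathbb E\operatorname{ess\,sup}_{B_1}W<\infty$.

(b) Suppose $G$ is ordered as above. Let $L\ni0$ satisfy (TB), and let $(L-j)\cap(j-L)$ satisfy (R2) for every $j\in L$. Then
$$\{I_{\rm fe}(Y)\in L\}=\{I_{\max}(Y)\in L\}=\{S(Y)<\infty\}.$$
On $\{S_L(W)>0\}$, the events $\{I_{\max}(W)\in L\}$, $\{S_L(W)<\infty\}$ and $\{S(W)<\infty\}$ coincide.

The hypotheses on $L$ hold for lattices, and more generally for cut-and-project sets with an open window (Section 7).

No proper lattice satisfies (R3). Nevertheless, (3) holds without any proviso for a suitable perturbation of the lattice.

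**Theorem 3.** For every $l\ge1$ and $0<\delta\le1/2$ there is an explicit map $p:\mathbb Z^l\to\mathbb R^l$ with
$$p(n)-n\in[0,1]^l,\qquad |p(n)-p(n')-(n-n')|\le\delta|n-n'|,$$
such that the Delone set $p(\mathbb Z^l)$ satisfies (R3).

Consequently, both $\mathbb R^l$ and $\mathbb Z^l$ contain Delone sets $L$ of arbitrarily small density for which (3) holds for every shift-invariant field. No set of lower density zero has this property.

**Sources of the ideas.** The IP structure of return times is classical [F]. For subsets of a discrete group it quickly gives Proposition 7(i) below; general measures and continuous groups require the overlap argument of Lemma 6. The counterexamples are modelled on rank-one transformations, whose return times are studied in [EK], and use the random-shift normalisation of [H1]. Theorem 3 builds on the sign-change count of Akin and Glasner [AG, Theorem 4.6], who showed that it takes every residue modulo an odd number on every translated SIP set in $\mathbb N$. All the facts we need are proved below.

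## 2. The tail measure

This section puts standard material into the form we need. Fix a shift-invariant field $W$.

### 2.1 A canonical version

Let $f$ be jointly measurable on the product of $G$ with a $\sigma$-finite space $(\Omega',m)$, and integrable on $K\times\Omega'$ for compact $K$. Continuity of translation in $L^1(G)$ and dominated convergence give
$$\lim_{s\to0}\int_{B_1}\int|f(t+s,\cdot)-f(t,\cdot)|\,dm\,dt=0.\tag{4}$$

By (1), $\mathbb E|W(t+s)-W(t)|$ does not depend on $t$. By (4) it tends to $0$ as $s\to0$. Choose $r_k\downarrow0$ such that
$$\mathbb E|W(s)-W(t)|\le2^{-k}\quad\text{whenever }|s-t|<r_k.\tag{5}$$

Let $X_0$ be the Polish space of non-negative elements of $L^1_{\rm loc}(G)$. The group acts continuously on it by the shifts $T_t$. For $x\in X_0$ define
$$x(t)=\limsup_{k\to\infty}\frac1{\lambda(B_{r_k})}\int_{t+B_{r_k}}x\,d\lambda,$$
replacing an infinite value by $0$. This is jointly Borel in $(t,x)$, and $(T_hx)(t)=x(t+h)$ and $(cx)(t)=cx(t)$ hold identically. Path functionals of $x$ refer to this path.

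Let $[W]\in X_0$ be the class of the path of $W$, which is a.s. locally integrable. By (5), $[W](t)=W(t)$ a.s. for each $t$. By Fubini, for any $\sigma$-finite $\mu$ the two paths a.s. agree $\mu$-a.e. So replacing $W$ by $[W]$ changes the events in our theorems only by null sets.

Identity (1) extends to all homogeneous Borel $F:X_0\to[0,\infty]$. To see this, take for each $k$ a locally finite Borel partition of $G$ into cells of diameter less than $r_k$, with a marked point in each cell. For $f\in[0,\infty)^G$, let $f_k$ be the step function given by the values of $f$ at the marked points. Put $J(f)=\lim f_k$ if the limit exists in $X_0$, and $J(f)=0$ otherwise. Then $J$ is product-measurable and $J(cf)=cJ(f)$. By (5), $J(T_hW)=T_h[W]$ a.s. for each $h$. Now apply (1) to $F\circ J$.

From now on we write $W$ for $[W]$. Put
$$X=\{x\in X_0:S(x)>0\},\qquad D=\{x\in X:S(x)<\infty\},\qquad C=X\setminus D.$$
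These are shift-invariant cones, where a *cone* is a Borel set invariant under multiplication by positive scalars. Almost surely on $\{W\notin X\}$ the path vanishes identically, so this event can be ignored.

The tail measure on $X$ is
$$\nu(A)=\int_0^\infty\mathbb P(rW\in A)\,r^{-2}\,dr.$$
It has the following properties.

- It is shift-invariant, because $x\mapsto\int_0^\infty1_A(rx)r^{-2}dr$ is homogeneous.
- We have $\nu\{x(0)>a\}=1/a$ and $\nu\{\int_{B_k}x(t)dt>1/k\}=k\lambda(B_k)$. In particular $\nu$ is $\sigma$-finite.
- A cone $A\subset X$ is $\nu$-null if and only if $\mathbb P(W\in A)=0$.
- The law of $Y$ is the restriction of $\nu$ to $\{x(0)>1\}$. This follows by substituting $r=r'/W(0)$.

### 2.2 The dissipative and conservative parts

By compactness, (TB) implies $\sup_u\mu(u+K)<\infty$ for every bounded Borel set $K$.

**Lemma 4.** Let $\mu$ satisfy (TB). Let $H:X_0\to[0,\infty]$ be Borel and homogeneous with $\mathbb EH(W)<\infty$. Let $w\ge0$ be Borel, with $w(cx)=w(x)$ for $c>0$ and $\int w(T_sx)ds\le1$ for all $x$. Then $\int H(T_tx)\mu(dt)<\infty$ for $\nu$-a.e. $x$ with $\int w(T_sx)ds>0$.

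*Proof.* By (1) and Tonelli,
$$\begin{aligned}
\mathbb E\Big[\int_{B_k}w(T_sW)ds\int H(T_tW)\mu(dt)\Big]
&=\int\!\!\int_{B_k}\mathbb E[w(T_{s-t}W)H(W)]\,ds\,\mu(dt)\\
&=\mathbb E\Big[H(W)\int w(T_vW)\,\mu(B_k-v)\,dv\Big]<\infty .
\end{aligned}$$
This holds for every $k$. So the exceptional set, which is a cone, contains $W$ with probability zero. ∎

Let $V_\mu$ be the cone of those $x\in X$ that tend to $0$ along $\mu$. Take $H(x)=x(0)$, and take $w(x)=x(0)/S(x)$ on $D$ and $w=0$ elsewhere. Lemma 4 and Markov's inequality give, under (TB),
$$D\subset\{x\in X:S_\mu(x)<\infty\}\subset V_\mu\pmod\nu.\tag{6}$$

The next lemma is a form of the recurrence theorems of Poincaré and Maharam; compare [AP].

**Lemma 5.** If $Q\subset C$ and $\nu(Q)>0$, then $\{g:\nu(Q\cap T_g^{-1}Q)>0\}$ is unbounded.

*Proof.* We first show that $V_\lambda\subset D$ modulo $\nu$. For $x\in V_\lambda$ let
$$m_k(x)=\inf\{a>0:\lambda\{x>a\}\le1/k\}.$$
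This is finite, homogeneous and shift-invariant. Since $S(x)>0$, it is positive for some $k$. On $V_\lambda\cap\{m_k>0\}$ put
$$w(x)=\frac{1\{x(0)>m_k(x)/2\}}{\lambda\{t:x(t)>m_k(x)/2\}},$$
and put $w=0$ elsewhere. The denominator lies in $(1/k,\infty)$, so $\int w(T_sx)ds=1$ on this set. Lemma 4 with $\mu=\lambda$ and $H(x)=x(0)$ proves the inclusion.

Now suppose $\nu(Q\cap T_g^{-1}Q)=0$ for all $|g|\ge r$. The function $n(x)=\int1_Q(T_tx)dt$ is shift-invariant. By Fubini, $Q'=Q\cap\{n\le\lambda(B_r)\}$ has full measure in $Q$. Also $\int1_{Q'}(T_tx)dt\le\lambda(B_r)$ for every $x$, since an orbit on which $n>\lambda(B_r)$ misses $Q'$. Hence for $a>0$,
$$\int_{Q'}\lambda\{x>a\}\,\nu(dx)=\int_{\{x(0)>a\}}\int1_{Q'}(T_{-t}x)\,dt\,\nu(dx)\le\lambda(B_r)/a .$$
So $Q\subset V_\lambda\subset D$ modulo $\nu$, a contradiction. ∎

## 3. Recurrence along a measure

The next lemma turns a failure of recurrence along $\mu$ into an SIP set near which $\mu$ has finite mass. The radius $\rho$ is the same at all points of that set.

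**Lemma 6.** Let $\mu$ satisfy (TB). Let $A,E\subset X$ be Borel sets with $\mu\{t:T_tx\in E\}<\infty$ for all $x\in A$. Suppose there are a set $Q\subset C$ with $\nu(Q)>0$, a ball $K$, and $\beta,\rho>0$ such that
$$\lambda\{s\in K:\ T_sx\in A,\ T_{s+v}y\in E\}\ge\beta\qquad(x,y\in Q,\ v\in B_\rho).\tag{7}$$
Then there are $g_n$ with $|g_n|\to\infty$ such that
$$\mu(\Sigma(g)+B_\rho)<\infty\qquad\text{and}\qquad\mu(g_n+B_\rho)+\mu(-g_n+B_\rho)\to0.$$

*Proof.* Put $M=\sup_u\mu(u+B_\rho)$ and
$$\eta_r(x)=\int_K1_A(T_sx)\,\min\big(M,\ \mu\{t:|t|\ge r,\ T_{t+s}x\in E\}\big)\,ds .$$
By dominated convergence, $\eta_r(x)\downarrow0$ as $r\to\infty$ for every $x$. Shrink $Q$ to a set of finite positive measure and apply Egorov's theorem. We may then assume that $\omega(r):=\sup_Q\eta_r\downarrow0$.

Suppose $x\in Q$ and $y=T_ux\in Q$. Apply (7) with $v=t-u$ and integrate over $t\in u+B_\rho$ with respect to $\mu$. This gives
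$$\beta\,\mu(u+B_\rho)\le\int_K1_A(T_sx)\,\mu\{t\in u+B_\rho:T_{t+s}x\in E\}\,ds\le\omega(|u|-\rho).\tag{8}$$

Put $Q_0=Q$. By Lemma 5 we can choose $g_1,g_2,\dots$ successively so that $Q_n=Q_{n-1}\cap T_{g_n}^{-1}Q_{n-1}$ has positive measure and
$$d_n:=|g_n|-\sum_{i<n}|g_i|-\rho\ge n,\qquad\omega(d_n)\le6^{-n}.$$
If $x\in Q_n$, then $T_vx\in Q$ for every sum $v$ of a subset of $g_1,\dots,g_n$.

Let $u=\sum_{i\le n}\epsilon_ig_i$ with $\epsilon_n\neq0$. It is a difference $v-v'$ of two such sums. So for $x\in Q_n$, both $T_{v'}x$ and $T_uT_{v'}x$ lie in $Q$. Since $|u|-\rho\ge d_n$, (8) gives $\mu(u+B_\rho)\le6^{-n}/\beta$.

This applies in particular to $u=\pm g_n$. There are at most $3^n$ such $u$ for each $n$, so $\mu(\Sigma(g)+B_\rho)\le M+1/\beta$. ∎

**Proposition 7.** Let $\mu$ satisfy (TB).

(i) If (R2) holds and $E\subset C$ is Borel, then $\mu\{t:T_tx\in E\}=\infty$ for $\nu$-a.e. $x\in E$.

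(ii) If (R1) holds, and either $\nu(X\setminus V_\mu)=0$ or $\nu\{x(0)=0\}=0$, then $\nu(C\cap V_\mu)=0$.

*Proof.* (i) Otherwise there is $A\subset E$ with $0<\nu(A)<\infty$ on which $\mu\{t:T_tx\in E\}<\infty$. Apply (4) to $f(t,x)=1_A(T_tx)$. It yields a ball $K$ about $0$ with $\nu(A\cap T_s^{-1}A)>\frac34\nu(A)$ for all $s\in K$. By Fubini, the set
$$Q=\{x\in A:\lambda\{s\in K:T_sx\in A\}\ge\tfrac34\lambda(K)\}$$
has positive measure.

Choose $\rho>0$ with $\lambda((K-v)\setminus K)\le\frac14\lambda(K)$ for all $v\in B_\rho$. For $y\in Q$ and $v\in B_\rho$, the set $\{s\in K:T_{s+v}y\in A\}$ then has measure at least $\frac12\lambda(K)$. So (7) holds with $\beta=\frac14\lambda(K)$, and Lemma 6 contradicts (R2).

(ii) Suppose $\nu(C\cap V_\mu)>0$, and take $\rho$ from (R1). We verify (7) with $A=V_\mu$ and $E=\{x(0)>a\}$ for some $a>0$. Lemma 6 then contradicts (R1).

*Case $\nu(X\setminus V_\mu)=0$.* By invariance and Fubini, almost every $x$ satisfies $T_sx\in A$ for a.e. $s$. Since $S>0$ on $C$, there are $a,\beta,k>0$ such that
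$$Q=\{x\in C:\ T_sx\in A\text{ for a.e. }s,\ \ \lambda\{s\in B_k:x(s)>a\}\ge\beta\}$$
has positive measure. Then (7) holds with $K=B_{k+\rho}$.

*Case $\nu\{x(0)=0\}=0$.* Almost every $x$ satisfies $x(s)>0$ for a.e. $s$. Moreover,
$$\int_C\lambda\{s\in B_1:T_sx\in A\}\,\nu(dx)=\lambda(B_1)\,\nu(A\cap C)>0.$$
Choosing first $\beta$ and then $a$ small enough, we find that
$$Q=\{x\in C:\ \lambda\{s\in B_1:T_sx\in A\}\ge2\beta,\ \ \lambda\{s\in B_{1+\rho}:x(s)\le a\}\le\beta\}$$
has positive measure. Then (7) holds with $K=B_1$. ∎

We record one consequence. Suppose the translate $\mu(h+\cdot)$ satisfies (TB) and (R2). Apply (i) to this translate and to $E=C\cap\{x(0)>a\}$, at the point $T_hx$. We get $\mu\{x>a\}=\infty$ for a.e. $x\in C$ with $x(h)>a$. Letting $a\downarrow0$ along a sequence gives
$$\nu\big(C\cap V_\mu\cap\{x(h)>0\}\big)=0.\tag{9}$$

## 4. Sufficiency in Theorem 1, and proof of Theorem 2

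**Sufficiency in Theorem 1.** By (6), it is enough to show in each case that the relevant part of $C\cap V_\mu$ is null. This also proves the assertion about convergence to $0$ along $\mu$.

*Part 1.* Assume (TB) and (R1). If $S(W)<\infty$ a.s., then $S_\mu(W)<\infty$ a.s. by (6). If $S_\mu(W)<\infty$ a.s., then $\nu(X\setminus V_\mu)=0$, and Proposition 7(ii) gives $\nu(C)=0$. This proves (a). If $W(0)>0$ a.s., then $\nu\{x(0)=0\}=0$, and Proposition 7(ii) gives (b).

*Part 2.* Use (9) with $h=0$, and recall that the law of $Y$ is $\nu$ restricted to $\{x(0)>1\}$.

*Part 3.* Under (TB) and (R3), (9) holds for every $h$. By Fubini, $S(x)=0$ for a.e. $x\in C\cap V_\mu$. Since $S=\infty$ on $C$, this set is null. ∎

**Proof of Theorem 2(a).** Let $E_k=C\cap\{1<x(0)\le k\}$. By Proposition 7(i), for a.e. $x\in E_k$,
$$N_{\mu,\tau}(x)\ge\min(1,k^\tau)\,\mu\{t:T_tx\in E_k\}=\infty .$$
So $N_{\mu,\tau}(Y)=\infty$ a.s. on $\{S(Y)=\infty\}$, for every real $\tau$.

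On $D$ we have $S_\mu<\infty$ a.e. by (6). If $\tau\le1$, then $N_{\mu,\tau}\le S_\mu$. If $\mu$ is a counting measure, then $N_{\mu,\tau}$ is a finite sum.

Finally, let $H(x)=\|x\|_{L^\infty(B_1)}$ and suppose $\mathbb EH(W)<\infty$. Lemma 4, applied to $\lambda$ and the weight used for (6), gives $\int H(T_sx)ds<\infty$ a.e. on $D$. Since $x(t)\le H(T_sx)$ whenever $|s-t|<1$,
$$\sup_tx(t)\le\lambda(B_1)^{-1}\int H(T_sx)\,ds<\infty .$$
For $\tau>1$ it follows that $N_{\mu,\tau}(x)\le(\sup x)^{\tau-1}S_\mu(x)<\infty$. ∎

**Proof of Theorem 2(b).** Let $I$ be $I_{\rm fe}$ or $I_{\max}$. We first show that $\nu(C\cap\{I\in L\})=0$.

Fix $j\in L$ and put $E=T_j(C\cap\{I=j\})$. For $x\in E$, the point $0$ is the first exceedance, respectively the first maximiser, of $x$ on $L-j$. Suppose $\nu(E)>0$. Proposition 7(i), applied to $(L-j)\cap(j-L)$, gives $x\in E$ and $t\ne0$ with $T_tx\in E$ and $\pm t\in L-j$. Replacing $(x,t)$ by $(T_tx,-t)$ if necessary, we may assume $t\prec0$.

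For $I_{\rm fe}$ we obtain $x(t)\le1<(T_tx)(0)=x(t)$. For $I_{\max}$ we obtain
$$x(t)<x(0)=(T_tx)(-t)\le(T_tx)(0)=x(t).$$
Both are impossible, so $\nu(E)=0$.

By (6), a.e. $x\in D$ tends to $0$ along $L$. For such $x$, we have $I_{\rm fe}(x)\in L$ if $x(0)>1$, and $I_{\max}(x)\in L$ if $S_L(x)>0$. This proves the statements about $I_{\rm fe}$ and $I_{\max}$.

Lastly, $L-j$ satisfies (R2) for each $j\in L$. By (9) with $h=j$, we have $S_L=\infty$ a.e. on $C\cap\{S_L>0\}$. Together with (6), this completes the proof. ∎

## 5. Necessity in Theorem 1

### 5.1 A family of regular fields

A $1$-separated set has at most $\lambda(B_{k+1})/\lambda(B_{1/2})$ points in any ball of radius $k$. Let $\gamma$ be the probability density proportional to $\sum_{k\ge1}2^{-k}1_{B_k}/\lambda(B_{k+1})$. Then $\gamma>0$, and
$$\gamma[\Lambda]:=\sum_{v\in\Lambda}\gamma(v)\in(0,\infty)$$
for every non-empty $1$-separated set $\Lambda$. The same holds for every translate of $\gamma$.

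Call a continuous probability density $\phi$ *admissible* if $\int\sup_{t\in K}\phi(t-s)\,ds<\infty$ for all compact $K$.

Let $(g_i)$ be either the empty sequence or an infinite sequence with
$$|g_n|\ge1+\sum_{i<n}|g_i|.\tag{10}$$
For $s\in G$ and signs $\sigma_i\in\{\pm1\}$ put
$$\Lambda(s,\sigma)=\Big\{s+\sum_{i\in I}\sigma_ig_i:\ I\text{ finite}\Big\}.$$
By (10), different sets $I$ give points at distance at least $1$. For the empty sequence, $\Lambda(s,\sigma)=\{s\}$.

**Lemma 8.** Let $\phi$ be admissible. Let $\zeta$ have density $\gamma$, and let the $\sigma_i$ be independent fair signs, independent of $\zeta$. With $\Lambda=\Lambda(\zeta,\sigma)$,
$$W(t)=\frac1{\gamma[\Lambda]}\sum_{v\in\Lambda}\phi(t-v)$$
is a regular shift-invariant field. We have $S(W)<\infty$ a.s. if $(g_i)$ is empty, and $S(W)=\infty$ a.s. otherwise.

*Proof.* Let $m$ be the product of $\lambda$ with the law of $\sigma$. For finite $I$, let $\sigma^I$ be $\sigma$ with the signs in $I$ reversed. The map
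$$(s,\sigma)\mapsto\Big(s+\sum_{i\in I}\sigma_ig_i,\ \sigma^I\Big)$$
is an involution that preserves $m$. It also preserves the set $\Lambda(s,\sigma)$, because
$$\sum_{i\in I}\sigma_ig_i+\sum_{i\in I'}\sigma^I_ig_i=\sum_{i\in I\triangle I'}\sigma_ig_i .$$
Summing over $I$, we obtain for measurable $\Psi\ge0$, with $\Lambda=\Lambda(s,\sigma)$,
$$\int\sum_{v\in\Lambda}\Psi(\Lambda,s,v)\,dm=\int\sum_{v\in\Lambda}\Psi(\Lambda,v,s)\,dm.\tag{11}$$

The choice $\Psi=f(v)\gamma(s)/\gamma[\Lambda]$, with $f\ge0$, gives
$$\mathbb E\Big[\sum_{v\in\Lambda}f(v)\big/\gamma[\Lambda]\Big]=\int f\,d\lambda.$$
Taking $f(v)=\phi(-v)$ shows that $\mathbb EW(0)=1$. Taking $f(v)=\sup_{t\in K}\phi(t-v)$ shows that the series for $W$ a.s. converges locally uniformly and that $\mathbb E\sup_KW<\infty$.

Write $q_\Lambda=\sum_{v\in\Lambda}\phi(\cdot-v)$ and $\gamma'=T_h\gamma$. For homogeneous $F$,
$$\mathbb EF(W)=\int F(q_\Lambda)\frac{\gamma(s)}{\gamma[\Lambda]}\,dm,\qquad\mathbb EF(T_hW)=\int F(q_\Lambda)\frac{\gamma'(s)}{\gamma'[\Lambda]}\,dm.$$
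The second formula uses $T_hq_\Lambda=q_{\Lambda-h}$ and the substitution $s\mapsto s+h$. The two integrals are equal by (11) with
$$\Psi=\frac{F(q_\Lambda)\,\gamma(s)\,\gamma'(v)}{\gamma[\Lambda]\,\gamma'[\Lambda]}.$$
Finally, $S(W)=\#\Lambda/\gamma[\Lambda]$. ∎

Put $\psi_k(t)=\min(1,(k+1-|t|)^+)$, so that $1_{B_k}\le\psi_k\le1_{B_{k+1}}$. If
$$0<c_k\le2^{-k}/\lambda(B_{2k}),\tag{12}$$
then $\sum_{k\ge1}c_k\psi_k$ is a multiple of a strictly positive admissible density. Indeed, $\int\sup_{t\in K}\psi_k(t-s)ds\le\lambda(B_{2k})$ for all large $k$.

### 5.2 The counterexamples

**Suppose (TB) fails.** Choose $u_k$ with $\mu(u_k+B_1)\ge2^k$. Use Lemma 8 with the empty sequence and with $\phi$ proportional to
$$\sum_k2^{-k}\psi_2(\cdot-u_k)+\sum_kc_k\psi_k,$$
where the $c_k$ satisfy (12). Then $W>0$ and $S(W)<\infty$ a.s.

On the event $\{\zeta\in B_1\}$ we have $\int\psi_2(t-\zeta-u_k)\mu(dt)\ge2^k$ for every $k$, so $S_\mu(W)=\infty$. This event has positive probability under both $\mathbb P$ and $\widehat{\mathbb P}$. Thus 1(a), 1(b) and the identities in parts 2 and 3 all fail.

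From now on assume (TB).

**Suppose (R2) or (R3) fails.** Then $\mu(h+\Sigma(g)+B_\varepsilon)<\infty$ for some $h$, $(g_n)$ and $\varepsilon$, where $h=0$ if (R2) fails. Passing to a subsequence only shrinks $\Sigma(g)$, so we may assume (10).

Use Lemma 8 with $\phi$ supported in $B_{\varepsilon/2}$. Each path of $W$ is bounded, because $\Lambda$ is $1$-separated, and it vanishes outside $\zeta+\Sigma(g)+B_{\varepsilon/2}$. Hence
$$S_\mu(W)<\infty=S(W)\qquad\text{on }\{\zeta\in h+B_{\varepsilon/2}\}.$$
This event has positive probability, so the identity in part 3 fails.

If $h=0$, the event contains $\{\phi(-\zeta)>0\}$, which has positive probability and on which $W(0)>0$. So the identity in part 2 fails too.

**Suppose (R1) fails.** For all $\rho,\eta>0$ there is $u$ with $\mu(u+B_\rho)+\mu(-u+B_\rho)<\eta$.

We can also require $|u|\ge r$, for any given $r$. Fix $v$ with $|v|\ge2r$ and find $u$ for the radius $\rho+|v|$. Then both $u$ and $u+v$ work for the radius $\rho$, and one of them has norm at least $r$.

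We can therefore choose $g_n$ satisfying (10) and
$$\mu(g_n+B_{\rho_n})+\mu(-g_n+B_{\rho_n})\le2^{-n},\qquad\rho_n=n+\sum_{i<n}|g_i|.$$
If $u=\sum_{i\le n}\epsilon_ig_i$ with $\epsilon_n\ne0$ and $n\ge r$, then $u+B_r\subset\epsilon_ng_n+B_{\rho_n}$. Only finitely many elements of $\Sigma=\Sigma(g)$ are not of this form. So $\mu(\Sigma+B_r)<\infty$ for every $r$.

Put $M_k=\lambda(B_{k+2})/\lambda(B_{1/2})$. Choose $c_k$ satisfying (12) and $c_kM_k\,\mu(\Sigma+B_{2k})\le2^{-k}$. Use Lemma 8 with $\phi$ proportional to $\sum_kc_k\psi_k$. We have
$$\int\sum_{v\in\Lambda}\psi_k(t-v)\,\mu(dt)\le M_k\,\mu(\Sigma+B_{k+1+|\zeta|}).$$
This is finite for every $k$, and at most $2^{-k}/c_k$ once $k\ge1+|\zeta|$. Thus $W>0$ and $S_\mu(W)<\infty=S(W)$ a.s., so 1(a) and 1(b) fail.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

### The construction

Every integer has a unique balanced ternary expansion $n=\sum_{k\ge0}d_k3^k$ with $d_k\in\{-1,0,1\}$. Following [AG], let $z_1(n)$ be the number of sign changes in the sequence of non-zero digits. Clearly $z_1(-n)=z_1(n)$.

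We also have $|z_1(n+1)-z_1(n)|\le2$. Indeed, adding $1$ turns a possibly empty initial run of digits $1$ into a run of digits $-1$, raises the next digit by one, and leaves the remaining digits unchanged. Both counts therefore exceed the count of the unchanged part by $0$, $1$ or $2$.

For $n\in\mathbb Z^l$ put
$$z(n)=\sum_{i=1}^l2^{i-1}z_1(n_i).$$
Then $|z(n)-z(n')|\le2^{l+1}|n-n'|$.

Choose $\theta\in\mathbb R^l$ with $|\theta|\le2^{-l-2}\delta$ and with $1,\theta_1,\dots,\theta_l$ rationally independent. The map $\xi(y)=(2\operatorname{dist}(y_i,\mathbb Z))_{i\le l}$ is $2$-Lipschitz and $\mathbb Z^l$-periodic, and it maps $\mathbb R^l$ onto $[0,1]^l$. Define
$$p(n)=n+\xi\big(z(n)\theta\big),\qquad L=p(\mathbb Z^l).$$
The two stated properties of $p$ follow at once. In particular, $L$ is relatively dense and $(1-\delta)$-separated, so it satisfies (TB).

### Verification of (R3)

Fix an SIP set $\Sigma=\Sigma(g)$, a number $\varepsilon>0$, and $h=n_0+y$ with $n_0\in\mathbb Z^l$ and $y\in[0,1)^l$. It suffices to show that $L\cap(h+\Sigma+B_{2\varepsilon})$ is unbounded.

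*Step 1: separated blocks of digits.* The quotient $\mathbb R^l/3^m\mathbb Z^l$ is compact and $|g_i|\to\infty$. So for any $m$ and $\eta>0$ there are arbitrarily large $i<j$ such that $g_j-g_i$ is within $\eta$ of a non-zero point of $3^m\mathbb Z^l$.

Take any $m_1$ exceeding the positions of all non-zero digits of all coordinates of $n_0$. Choose successively indices $i_1<j_1<i_2<j_2<\cdots$ and vectors $b_k\in3^{m_k}\mathbb Z^l\setminus\{0\}$ with
$$|b_k-(g_{j_k}-g_{i_k})|<\varepsilon2^{-k},$$
where $m_{k+1}$ exceeds the positions of all non-zero digits of $b_k$.

Every finite signed sum of distinct $b_k$ lies in $\Sigma+B_\varepsilon$. Forming such a sum and adding it to $n_0$ involves no carries.

*Step 2: long progressions of values of $z$.* Define the *type* of $b_k$ by recording, for each coordinate, either that it is zero or its lowest and highest non-zero digits. There are finitely many types. After passing to a subsequence, all $b_k$ have the same type.

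Let $a$ be the sum of $2^{i-1}$ over the non-zero coordinates $i$ in which these two digits agree. Let $a'$ be the corresponding sum over the non-zero coordinates in which they differ. The two index sets are disjoint and not both empty. By uniqueness of binary expansions, $e=a-a'\ne0$.

By Kronecker's theorem there is $M$ such that every point of $\mathbb R^l/\mathbb Z^l$ is at distance less than $\varepsilon/2$ from $\{ke\theta:0\le k<M\}$. For $\sigma\in\{\pm1\}^M$ with $\sigma_1=1$ put
$$n_\sigma=n_0+\sum_{k=1}^M\sigma_kb_k .$$

The sign changes inside $n_0$, inside each block, and between $n_0$ and the first block do not depend on $\sigma$. The junction of blocks $k$ and $k+1$ contributes $a'$ to $z(n_\sigma)$ if $\sigma_k=\sigma_{k+1}$, and $a$ otherwise. Therefore
$$z(n_\sigma)=z_0+e\cdot\#\{k<M:\sigma_k\ne\sigma_{k+1}\},$$
with $z_0$ independent of $\sigma$. The count on the right takes each value $0,\dots,M-1$.

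*Step 3: hitting the target.* Pick $y'$ with $\xi(y')=y$. By Step 2 there is $\sigma$ such that $z(n_\sigma)\theta$ is at distance less than $\varepsilon/2$ from $y'$ modulo $\mathbb Z^l$. Then
$$p(n_\sigma)-h=\sum_{k=1}^M\sigma_kb_k+\big(\xi(z(n_\sigma)\theta)-y\big)\in\Sigma+B_{2\varepsilon}.$$
Also $n_\sigma-n_0$ is a non-zero point of $3^{m_1}\mathbb Z^l$, and $m_1$ can be taken arbitrarily large. This proves (R3).

### Small density

Condition (R3) is invariant under dilations. So for each integer $k\ge2$, the Delone set $kL$, which has density $k^{-l}$, satisfies it.

For $G=\mathbb Z^l$ use the set $\lfloor kL\rfloor$ of coordinatewise integer parts. Since $kL$ is $1$-separated, rounding is injective on it. Given $h\in\mathbb Z^l$ and an SIP set $\Sigma\subset\mathbb Z^l$, infinitely many points of $kL$ lie in $h+(\frac12,\dots,\frac12)+\Sigma+B_{1/2}$. Their integer parts lie in $h+\Sigma$. So $\lfloor kL\rfloor$ satisfies (R3) in $\mathbb Z^l$.

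In both groups, Theorem 1(3) now gives (3) for every shift-invariant field.

Conversely, suppose a set $L'$ satisfies (3) for every field. By Theorem 1(1), $L'\cup(-L')$ is relatively dense. Hence $\liminf_{r\to\infty}r^{-l}\#(L'\cap B_r)>0$. ∎

## 7. Examples

**Haar measure.** Since SIP sets are unbounded, $\lambda$ satisfies (R3), so Theorem 2(a) applies to it. The range $\tau\le1$ there is optimal without further hypotheses. On $\mathbb R$, take $W=q(\cdot-\zeta)/\gamma(\zeta)$, where $q$ is a probability density not in $L^\tau$ and $\tau>1$. Then $S(Y)<\infty=N_{\lambda,\tau}(Y)$.

**Lattices and cut-and-project sets.** Let $\Gamma$ be a discrete cocompact subgroup of $G\times\mathbb R^m$, and let $O\ni0$ be a bounded open subset of $\mathbb R^m$. Put
$$L(O)=\{t:(t,t^*)\in\Gamma\text{ for some }t^*\in O\}.$$
Lattices are the case $m=0$. Uniform discreteness of $\Gamma$ gives (TB).

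Given $|g_n|\to\infty$, the points $(g_n,0)$ have a subsequence that converges modulo $\Gamma$. So there are arbitrarily large differences $g_j-g_i$ with $(g_j-g_i,0)$ arbitrarily close to $\Gamma$. This proves (R2).

If $(j,j^*)\in\Gamma$ and $j^*\in O$, choose a symmetric open $O'\ni0$ with $j^*+O'\subset O$. Then $L(O')\subset(L(O)-j)\cap(j-L(O))$. So $L(O)$ satisfies all the hypotheses of Theorem 2, and the equalities (2) extend to it.

**Delone sets.** Every Delone set satisfies (TB) and (R1). It therefore detects pure dissipativity of every field. It also satisfies (3) for every field with $W(0)>0$ a.s., which includes all Brown–Resnick fields.

**The three criteria are distinct.** Let $L\neq G$ be a lattice and $h\notin L$. Taking $g_n\in L$ shows that $L$ fails (R3), although it satisfies (R2). The same choice shows that $L+h$ fails (R2), although it satisfies (R1).

**Random perturbation cannot replace Theorem 3.** Let $L=\{n+U_n:n\in\mathbb Z^l\}$, with $U_n$ independent and uniform on $[0,1]^l$. By Borel–Cantelli, a.s. for every $r$ there are arbitrarily large $g\in\mathbb Z^l$ with $U_n\in[\frac13,\frac23]^l$ for all $n\in(g+B_r)\cup(-g+B_r)$. Choose such $g_k$ successively, with $|g_k|\ge k$ and $r=2+\sum_{i<k}|g_i|$. Then $L$ misses $(\Sigma(g)\setminus\{0\})+B_{1/3}$. So $L$ almost surely fails even (R2).
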